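\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prp]{Definition}
\newtheorem{exa}[prp]{Example}
\newtheorem{rem}[prp]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\tHH}{\widetilde{\mathrm{HH}}{}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
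\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\coker}{coker}

\title{Integration of Hochschild cocycles via the arrow category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a corrected form of Opper's theorem on the integration of Hochschild classes of an $A_\infty$-category to its derived Picard group. The proof combines the Yoneda lemma with the exponential and logarithm series on an upper triangular category. A counterexample shows that a correction is needed: in general, only coboundaries of cochains without constant term may be divided out. We recover the original statement whenever the characteristic morphism is surjective in degree zero. We also prove it for all proper categories, where injectivity turns out to hold unconditionally.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
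\tableofcontents

\section*{Introduction}

\noindent In characteristic zero, a nilpotent operator and its exponential determine each other and commute with the same linear maps. This is why questions about unipotent groups can be settled in their Lie algebras. By a theorem of Keller \cite{KellerPicard}, Hochschild cohomology is the Lie algebra of the derived Picard group, so one expects a unipotent part of this group to be governed by Hochschild classes. Opper \cite{Opper} gave this expectation a precise form.

Let $\bA$ be a cohomologically unital $A_\infty$-category over a field $\Bbbk$ of characteristic $0$. Let $(C,d)$ be its Hochschild complex, graded so that $\HH^1(\bA,\bA)=\rH^0(C)$, and let $W_pC$ consist of the cochains of weight (arity) at least $p$. The cocycles in $W_2C^0$ form a pro-nilpotent Lie algebra $\fg$, and every $c\in\fg$ exponentiates to an $A_\infty$-functor $e^c\colon\bA\to\bA$. This functor is an \emph{isotopy}: it fixes all objects and its linear part is the identity. The Baker--Campbell--Hausdorff (BCH) series defines a group structure on each of the quotients
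\[
\HH^1_+(\bA,\bA)=\fg\big/\big(\fg\cap dC^{-1}\big),
\qquad
\tHH^1_+(\bA,\bA)=\fg\big/\big(\fg\cap d(W_1C^{-1})\big).
\]
Finally, let $\sfZ$ be the degree $0$ part of the graded centre of $\rH^\bullet(\bA)$ and let $\Pi^0\colon\HH^0(\bA,\bA)\to\sfZ$ be the characteristic morphism.

Opper's main result \cite[Theorem A, Theorem 6.23, Corollary 6.24]{Opper} asserts that $c\mapsto e^c$ induces a homomorphism $\HH^1_+(\bA,\bA)\to\DPic(\bA)$, which is injective if every unit of $\sfZ$ lies in the image of $\Pi^0$. \emph{As stated, this is false}: the exponential of a coboundary can be non-trivial in $\DPic(\bA)$, even when the condition on units holds (Example \ref{ExampleCounter}). Our first result is that, with the second quotient as the domain, the theorem holds under exactly the original hypotheses.

\begin{Introthm}\label{TheoremA}
For every cohomologically unital $A_\infty$-category $\bA$ over a field of characteristic $0$, the assignment $c\mapsto e^c$ induces a group homomorphism
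\[
\exp_{\bA}\colon\tHH^1_+(\bA,\bA)\longrightarrow\DPic(\bA),
\]
whose image consists of the classes of isotopies. If every unit of $\sfZ$ lies in the image of $\Pi^0$, then $\exp_{\bA}$ is injective.
\end{Introthm}

\noindent The second result concerns the original domain. We call $\sfZ$ \emph{algebraic} if for all $z\in\sfZ$ and all objects $X$, the component $z_X\in\rH^0\bA(X,X)$ is a root of a non-zero polynomial over $\Bbbk$.

\begin{Introthm}\label{TheoremB}
Let $\bA$ be as in Theorem \ref{TheoremA}. The projection $\tHH^1_+(\bA,\bA)\to\HH^1_+(\bA,\bA)$ has kernel isomorphic to $\coker\Pi^0$. Moreover:
\begin{enumerate}
\item If $\Pi^0$ is surjective or $\sfZ$ is algebraic, then $\exp_{\bA}$ descends to an injective group homomorphism $\HH^1_+(\bA,\bA)\to\DPic(\bA)$.
\item If the image of $\Pi^0$ contains all units but is not all of $\sfZ$, then $\exp_{\bA}$ does not descend to $\HH^1_+(\bA,\bA)$. There are $A_\infty$-algebras of this kind.
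\end{enumerate}
\end{Introthm}

\noindent Thus, under the condition on units, we obtain the original statement in every case in which it is true. Part (1) covers:
\begin{itemize}
\item all the classes of examples listed after \cite[Theorem A]{Opper}, such as formal categories and $E_2$-algebras, since $\Pi^0$ is surjective for these, see \cite[Section 6.5]{Opper} and \cite{BriggsGelinas};
\item all $\bA$ for which the algebras $\rH^0\bA(X,X)$ are finite-dimensional, and so all proper $\bA$. Here injectivity needs no assumption on $\Pi^0$, which goes beyond \cite{Opper}.
\end{itemize}
If $\sfZ$ is not algebraic and some unit lies outside the image of $\Pi^0$, then Theorem \ref{TheoremA} still provides the homomorphism $\exp_{\bA}$, but we do not decide when it descends. We also do not treat the separate naturality result \cite[Theorem B]{Opper}.

\subsection*{Outline of the proof}

We join two copies of $\bA$ along the diagonal bimodule and obtain an $A_\infty$-category $\bD$, the \emph{arrow category}. For $c\in\fg$, we show that the following are equivalent:
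\begin{enumerate}
\item[(i)] $c\in d(W_1C^{-1})$;
\item[(ii)] the pair $(c,0)$ extends to a cocycle of weight at least $2$ on $\bD$;
\item[(iii)] the pair $(e^c,\Id)$ extends to an isotopy of $\bD$.
\end{enumerate}
The first equivalence comes from the Yoneda lemma. The second is given by the exponential and the logarithm on $\bD$. By the Yoneda lemma again, $e^c$ is trivial in $\DPic(\bA)$ exactly when $(e^c,\Id)$ extends to an automorphism of $\bD$. On the cohomology of the diagonal bimodule such an automorphism acts by a unit of $\sfZ$, and the condition on $\Pi^0$ allows us to cancel this unit and arrive at (iii).

\subsection*{Relation to earlier work}

The argument in \cite{Opper} starts from the pre-Lie calculus of Dotsenko--Shadrin--Vallette \cite{DSV}. It compares four equivalence relations on Maurer--Cartan elements for semi-free dg categories, and then passes to general $\bA$ through cofibrant replacements and the invariance of the $B_\infty$-structure and of the weight filtration. We use none of these steps and work with the given category throughout. We know of no other proof; the later applications \cite{OpperGentle, WuZhang} rely on \cite{Opper}. An analogous statement for automorphisms of operads is proved with polynomial paths in \cite[Proposition B.2]{Paljug}.

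Several of our ingredients are borrowed. That cocycles exponentiate to $A_\infty$-automorphisms is well known, see \cite{ChoLee, DSV}. Comparing Hochschild cochains through an upper triangular category is an idea of Keller \cite{KellerInvariance}, which Opper uses to prove naturality. The cancellation of the unit is adapted from \cite[Proposition 6.15]{Opper}. Section \ref{SectionAlgebraic} uses the classical observation that the Jordan components of a derivation are derivations. Our contribution to the proof is to take exponentials and logarithms on the triangular category itself.

\subsection*{Organization of the paper}

Section \ref{SectionReminder} fixes notation, lists the three results that we quote about $A_\infty$-categories, and defines the exponential. Section \ref{SectionArrow} introduces the arrow category, and Section \ref{SectionIntegration} proves Theorem \ref{TheoremA}. Theorem \ref{TheoremB} and the counterexample are the subject of Section \ref{SectionDescent}.

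\section{Reminder on Hochschild cochains and isotopies}\label{SectionReminder}

\noindent This section collects standard material. All categories are small and linear over a field $\Bbbk$ of characteristic $0$, and the Koszul sign rule is in force.

\subsection{Cochains and functors}

Let $\bA$ be an $A_\infty$-category and put $V=\bA[1]$. Its bar construction $T=T(\bA)=\bigoplus_{p\geq0}V^{\otimes p}$ is spanned by words of composable morphisms, read from right to left, with one empty word for each object. It carries the deconcatenation coproduct $\Delta$. The \textbf{Hochschild complex} is
\[
C=C(\bA)=\prod_{p\geq 0}\Hom(V^{\otimes p},V),
\]
where all maps preserve sources and targets. We write $c_p$ for the component of $c\in C$ of \textbf{weight} $p$, and $W_pC$ for the cochains whose components of weight less than $p$ vanish. Every $c\in C$ extends uniquely to a coderivation $\widehat c$ of $T$. The commutator of coderivations makes $C$ a graded Lie algebra with $[W_pC,W_qC]\subseteq W_{p+q-1}C$.

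The $A_\infty$-structure is an element $\mu\in W_1C^1$ with $\widehat\mu^{\,2}=0$. On cohomology, $\mu_2(a\otimes b)=(-1)^{|a|}ab$, where $|a|$ is the degree in $\bA$. The differential of $C$ is
\[
dc=[\mu,c]=\mu\circ\widehat c-(-1)^{|c|}c\circ\widehat\mu,
\]
and $\HH^{n}(\bA,\bA)=\rH^{n-1}(C)$. We put $\fg(\bA)=W_2C^0\cap\ker d$.

An $A_\infty$-endofunctor which fixes all objects is a degree $0$ endomorphism $F$ of the cocategory $T$ which fixes the empty words and commutes with $\widehat\mu$. It is determined by its components $F_p\colon V^{\otimes p}\to V$, $p\geq1$, and is an \textbf{isotopy} if $F_1=\Id$.

From now on $\bA$ is cohomologically unital. We denote by $\sfZ$ the algebra of families $z=(z_X)$, $z_X\in\rH^0\bA(X,X)$, which commute with all morphisms of $\rH^\bullet(\bA)$. Multiplication identifies $\sfZ$ with the algebra of degree $0$ endomorphisms of $\rH^\bullet(\bA)$ as a bimodule over itself. If $h\in C^{-1}$ and $dh\in W_1C$, then $\mu_1h_0=0$, so the constant term of $h$ has a class $[h_0]\in\prod_X\rH^0\bA(X,X)$. The \textbf{characteristic morphism} $\Pi^0$ sends the class of a cocycle $h$ to $[h_0]$. If $h_0=\mu_1y$ with $y\in C^{-2}$ of weight $0$, then $h-dy\in W_1C$. Hence
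\begin{equation}\label{EquationConstant}
[h_0]=0\quad\Longleftrightarrow\quad h\in W_1C^{-1}+dC^{-2}.
\end{equation}

\subsection{The Yoneda embedding and derived Picard groups}

We write $F\approx G$ and call $F,G\colon\bA\to\bB$ \textbf{weakly equivalent} if they are isomorphic in $\rH^0\Fun(\bA,\bB)$. Recall that $\Fun(\bA,\bA)(\Id,\Id)=C[-1]$. Let $\Aut^\infty(\bA)$ be the group of weak equivalence classes of quasi-equivalences $\bA\to\bA$. The \textbf{derived Picard group} is $\DPic(\bA)=\Aut^\infty(\Perf\bA)$. We quote the following facts.
\begin{enumerate}
\item[(F1)] The Yoneda functor $\cY\colon\bA\to\Mod\bA$ to the dg category of right $A_\infty$-modules is cohomologically fully faithful \cite[Corollary 2.13]{Seidel}.
\item[(F2)] If $G\colon\bB\to\bB'$ is cohomologically fully faithful, then so is the functor $\Fun(\bA,\bB)\to\Fun(\bA,\bB')$ given by composition with $G$ \cite[Lemma 1.7]{Seidel}.
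\item[(F3)] Every cohomologically unital functor $\bA\to\Perf\bA$ extends to $\Perf\bA$, uniquely up to weak equivalence (\cite[Theorem 7.2]{Toen}, translated to $A_\infty$-functors by \cite{COS}).
\end{enumerate}
By (F3) there is a homomorphism $\Aut^\infty(\bA)\to\DPic(\bA)$, and by (F2) it is injective. So an isotopy $F$ is trivial in $\DPic(\bA)$ if and only if $F\approx\Id$.

\subsection{The exponential of a cocycle}

\begin{lem}\label{LemmaExp}
Let $\bB$ be any $A_\infty$-category. Then $D\mapsto e^D$ is a bijection between
\begin{itemize}
\item the locally nilpotent degree $0$ coderivations of $T(\bB)$ which kill the empty words and commute with $\widehat\mu$, and
\item the $A_\infty$-endofunctors $F$ which fix all objects and for which $F-1$ is locally nilpotent.
\end{itemize}
It restricts to an isomorphism $c\mapsto e^c:=e^{\widehat c}$ from $(\fg(\bB),\BCH)$ to the group of isotopies of $\bB$.
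\end{lem}

\begin{proof}
The series $\exp$ and $\log$ are inverse bijections between locally nilpotent and locally unipotent operators. For locally nilpotent $D,D'$, a linear map $f$ therefore satisfies $fD=D'f$ if and only if $fe^D=e^{D'}f$. The first claim follows by taking $f=\widehat\mu$ and $f=\Delta$, since $e^{D\otimes1+1\otimes D}=e^D\otimes e^D$. Moreover, $D$ strictly lowers the length of words if and only if $e^D-1$ does. The former means that $D=\widehat c$ with $c\in W_2C(\bB)$, and the latter that $e^D$ is an isotopy. The BCH formula holds for such operators because it is a finite sum on every word.
\end{proof}

\noindent The components of $e^c$ are $\Id+\sum_{r\geq1}\frac1{r!}\,c\circ\widehat c^{\;r-1}$, so $e^c$ is the pre-Lie exponential used in \cite{Opper}.

\begin{lem}\label{LemmaBCH}
The BCH product on $\fg=\fg(\bA)$ descends to the vector space $\fg/(\fg\cap d(W_iC^{-1}))$ for $i=0,1$.
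\end{lem}

\begin{proof}
Let $c,c',dh,dh'\in\fg$ with $h,h'\in W_iC^{-1}$. The difference $\BCH(c+dh,c'+dh')-\BCH(c,c')$ is a series of Lie monomials in these four cocycles, each of which contains $dh$ or $dh'$. Replacing one such entry by $h$ or $h'$ gives a primitive of the monomial. If the monomial has length $n$, this primitive lies in $W_{i+n-1}C^{-1}$. So the sum of the primitives converges in $W_iC^{-1}$.
\end{proof}

\section{The arrow category}\label{SectionArrow}

\noindent We express both the exactness of a cocycle and the triviality of an isotopy as extension problems on one category.

\subsection{Cochains and functors on the arrow category}

\begin{definition}
The \textbf{arrow category} $\bD$ of $\bA$ has two objects $X_\ell$ and $X_r$ for every object $X$ of $\bA$, and morphism spaces
\[
\bD(X_\ell,Y_\ell)=\bD(X_r,Y_r)=\bD(X_r,Y_\ell)=\bA(X,Y),\qquad \bD(X_\ell,Y_r)=0.
\]
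Its operations, again denoted by $\mu$, are computed in $\bA$ after forgetting the subscripts.
\end{definition}

\noindent A word in $\bD$ lies in the left copy of $\bA$, lies in the right copy, or is \textbf{mixed}. A mixed word has the form $a\otimes m\otimes b$, where $a$ and $b$ are possibly empty words in the left and the right copy, and the letter $m$ goes from right to left. With $N=T\otimes V\otimes T$ and $K=\Hom(N,V)$, we obtain
\[
T(\bD)=T\oplus N\oplus T,\qquad C(\bD)=C\oplus K\oplus C.
\]
Accordingly we write cochains and object-fixing endofunctors of $\bD$ as triples. The \textbf{linear part} $\xi_1\colon V\to V$ of $\xi\in K$ is its restriction to words of length $1$.

The summand $K$ is a subcomplex of $C(\bD)$, and
\begin{equation}\label{EquationL}
d(c,\xi,0)=(dc,\;Lc+d\xi,\;0),\qquad\text{where}\quad (Lc)(a\otimes m\otimes b)=\mu\big(\widehat c(a)\otimes m\otimes b\big).
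\end{equation}
From $d^2=0$ we get $dL=-Ld$. For an isotopy $F$ of $\bA$ and $\xi\in K$, put
\begin{equation}\label{EquationTwisted}
d_F\xi=\mu\circ(F\otimes\xi\otimes1)\circ\Delta^{(3)}-(-1)^{|\xi|}\,\xi\circ\widehat\mu .
\end{equation}
Here $\Delta^{(3)}\colon N\to T\otimes N\otimes T$ is deconcatenation, and $\mu$ is applied to the concatenated word. Then $d_{\Id}=d$ on $K$. For $\varphi\in K^0$, the functor equation for $(F,\varphi,\Id)$ on mixed words reads $d_F\varphi=0$.

The Yoneda lemma takes the following form in this notation.

\begin{prp}\label{PropositionYoneda}
Let $F$ be an isotopy of $\bA$.
\begin{enumerate}
\item The map $L$ induces bijections $\rH^{n-1}(C)\to\rH^n(K)$ for all $n$.
\item If $F\approx\Id$, then there is an $A_\infty$-functor $(F,\varphi,\Id)$ such that $\varphi_1$ is a quasi-isomorphism.
\item If there is an $A_\infty$-functor $(F,\varphi,\Id)$ such that $\varphi_1$ is bijective, then $F\approx\Id$.
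\end{enumerate}
\end{prp}

\begin{proof}
The functor $\cY$ sends $X$ to the module $\bA(-,X)$ with operations $m\otimes b\mapsto\mu(m\otimes b)$, and a non-empty word $a$ to the pre-morphism $m\otimes b\mapsto\mu(a\otimes m\otimes b)$. Reading $\xi\in K$ as the map $a\mapsto\xi(a\otimes-)$ identifies
\[
(K,d_F)=\Fun(\bA,\Mod\bA)(\cY,\cY F).
\]
Indeed, the terms of \eqref{EquationTwisted} in which no letter of $a$ enters $\mu$ or $\widehat\mu$ outside $\xi$ form the differential of $\Mod\bA$. The other terms of the first summand form the composition with $\cY F$. The other terms of the second summand form the composition with $\cY$ and the bar differential of $a$. This is the usual description of functors $\bA\to\Mod\bA$ as bimodules, cf.\ \cite[Section 5.8]{KellerFunctor}: $\cY$ is the diagonal bimodule, and $\cY F$ has its left action twisted by $F$.

On $\Fun(\bA,\bA)(\Id,\Id)=C[-1]$, composition with $\cY$ is the map $c\mapsto\cY\circ\widehat c=Lc$. So (F1) and (F2) give (1). They also show that $F\approx\Id$ if and only if the bimodules $\cY$ and $\cY F$ are homotopy equivalent. The linear part of a homotopy equivalence is a quasi-isomorphism, which gives (2). In (3), the bicomodule map $(1\otimes\varphi\otimes1)\circ\Delta^{(3)}\colon N\to N$ equals $1\otimes\varphi_1\otimes1$ up to terms which lower the length. It is therefore bijective, and $\varphi$ is an isomorphism of bimodules.
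\end{proof}

\subsection{Extensions and their symbols}

\begin{definition}
An \textbf{extension} of $c\in\fg$ is a cocycle $(c,\xi,0)\in C^0(\bD)$. An \textbf{extension} of an isotopy $F$ is an $A_\infty$-functor $(F,\xi,\Id)\colon\bD\to\bD$.
\end{definition}

\noindent Since $c_0=c_1=0$ and $F_1=\Id$, in both cases $d\xi$ vanishes on words of length $1$ and $2$. This implies that $\xi_1$ is a chain map which induces a bimodule endomorphism of $\rH^\bullet(\bA)$. The latter is multiplication by a unique element of $\sfZ$, which we call the \textbf{symbol} of the extension.

\begin{lem}\label{LemmaExtensions}\leavevmode
\begin{enumerate}
\item If a cocycle $c\in\fg$ or an isotopy $F$ has an extension with symbol $z$, then it has one in which $\xi_1$ is any prescribed chain map inducing multiplication by $z$.
\item A cocycle $c\in\fg$ has an extension with symbol $z$ if and only if $c=dh$ for some $h\in C^{-1}$ with $[h_0]=z$.
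\end{enumerate}
\end{lem}

\begin{proof}
(1) Over a field, chain maps which agree on cohomology differ by $\mu_1\psi+\psi\mu_1$ for some $\psi\colon V\to V$ of degree $-1$. Regard $\psi$ as an element of $K^{-1}$ and add $d\psi$, respectively $d_F\psi$, to $\xi$.

(2) If $c=dh$, then $d(h,0,0)=(c,Lh,0)$ is an extension. Its symbol is $[h_0]$ because
\begin{equation}\label{EquationSymbol}
(Lh)_1(m)=\mu_2(h_0\otimes m).
\end{equation}
Conversely, let $(c,\xi,0)$ be an extension with symbol $z$, so that $Lc=-d\xi$. As $L$ is injective on cohomology, $c=dh$ for some $h$, and then $\xi-Lh$ is a cocycle. As $L$ is surjective on cohomology, we can add a cocycle to $h$ so that $\xi-Lh$ becomes a coboundary. Then $\xi_1$ and $(Lh)_1$ are homotopic, so $z=[h_0]$.
\end{proof}

\section{Integration of Hochschild cocycles}\label{SectionIntegration}

\noindent We now apply Lemma \ref{LemmaExp} to the arrow category and deduce Theorem \ref{TheoremA}.

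\begin{prp}\label{PropositionKey}
For $c\in\fg$, the following are equivalent.
\begin{enumerate}
\item[(i)] $c\in d(W_1C^{-1})$.
\item[(ii)] $c$ has an extension which lies in $\fg(\bD)$.
\item[(iii)] $e^c$ has an extension which is an isotopy of $\bD$.
\item[(iv)] $e^c$ has an extension with symbol $1$.
\end{enumerate}
\end{prp}

\begin{proof}
By \eqref{EquationConstant} and Lemma \ref{LemmaExtensions}(2), condition (i) says that $c$ has an extension with symbol $0$. Conditions (ii) and (iii) ask for extensions with $\xi_1=0$ and $\xi_1=\Id$ respectively. So Lemma \ref{LemmaExtensions}(1) gives (i)$\Leftrightarrow$(ii) and (iii)$\Leftrightarrow$(iv). By Lemma \ref{LemmaExp}, $\exp$ and $\log$ are inverse bijections between $\fg(\bD)$ and the isotopies of $\bD$. Both commute with restriction to the two copies of $T$ in $T(\bD)$, which gives (ii)$\Leftrightarrow$(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremA}]
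By Lemma \ref{LemmaExp}, $c\mapsto e^c$ defines a homomorphism $(\fg,\BCH)\to\DPic(\bA)$ whose image consists of the classes of isotopies. If $c\in\fg\cap d(W_1C^{-1})$, then $e^c\approx\Id$ by Propositions \ref{PropositionKey} and \ref{PropositionYoneda}(3). By Lemma \ref{LemmaBCH}, the homomorphism therefore factors through $\tHH^1_+(\bA,\bA)$.

Now assume that every unit of $\sfZ$ lies in the image of $\Pi^0$, and let $e^c\approx\Id$. By Proposition \ref{PropositionYoneda}(2), $e^c$ has an extension $\Phi$ whose symbol $u$ is a unit. Choose a cocycle $h\in C^{-1}$ with $[h_0]=u^{-1}$. Since $dLh=0$, the triple $\Psi=(\Id,Lh,\Id)$ is an $A_\infty$-functor, and its symbol is $u^{-1}$ by \eqref{EquationSymbol}. Then $\Phi\circ\Psi$ is an extension of $e^c$ with symbol $1$. Proposition \ref{PropositionKey} gives $c\in d(W_1C^{-1})$, so $\exp_{\bA}$ is injective.
\end{proof}

\section{Descent to Hochschild cohomology}\label{SectionDescent}

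\noindent It remains to study coboundaries $dh$ with $[h_0]\neq0$. We classify them, show that they can integrate non-trivially, and show that this does not happen when $\sfZ$ is algebraic.

\subsection{Comparison of the two domains}

\begin{lem}\label{LemmaComparison}
The kernel of $\tHH^1_+(\bA,\bA)\to\HH^1_+(\bA,\bA)$ is isomorphic to $\coker\Pi^0$.
\end{lem}

\begin{proof}
Let $P=\{h\in C^{-1}\mid dh\in W_2C\}$. Then $d$ maps $P$ onto the kernel in question. For $h\in C^{-1}$ with $\mu_1h_0=0$, we have
\[
(dh)_1=\mu_1h_1+h_1\mu_1+\mu_2\circ(h_0\otimes1+1\otimes h_0).
\]
The last summand is a chain map which induces the commutator with $[h_0]$. It can be cancelled by a choice of $h_1$ if and only if $[h_0]\in\sfZ$. So $h\mapsto[h_0]$ maps $P$ onto $\sfZ$. By \eqref{EquationConstant}, the maps $P\to\coker\Pi^0$ and $P\to\tHH^1_+(\bA,\bA)$ have the same kernel, namely $P\cap(W_1C^{-1}+\ker d)$.
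\end{proof}

\subsection{A coboundary with non-trivial exponential}

The following computation is independent of Sections \ref{SectionArrow} and \ref{SectionIntegration}.

\begin{exa}\label{ExampleCounter}
Let $R=\Bbbk[x_1,x_2,x_3]$, placed in degree $0$, and write $\partial_i=\partial/\partial x_i$. Let $A=R\oplus R\varepsilon$, where $\varepsilon$ is central of degree $-1$ and $\varepsilon^2=0$. Let $\mu_2$ be given by the product, put
\[
\mu_3(a_1\otimes a_2\otimes a_3)=(\partial_1a_1)(\partial_2a_2)(\partial_3a_3)\,\varepsilon\qquad(a_i\in R),
\]
and let $\mu$ vanish otherwise. The space $A[1]$ lives in degrees $-1$ and $-2$. For degree reasons, the only $A_\infty$-relation besides associativity is the one on four elements of $R$. It says that $\mu_3$ is a Hochschild cocycle of $R$, which holds for any cup product of derivations. So $A$ is a minimal, strictly unital $A_\infty$-algebra. We have $\sfZ=R$, whose units are the non-zero scalars, and these lie in the image of $\Pi^0$.

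Regard $x_1$ as an element of $C^{-1}$ of weight $0$, and let $c=d(x_1)$ be its coboundary. As $x_1$ is central, $c$ vanishes except on $R\otimes R$, where
\[
c(a\otimes b)=\mu_3(x_1\otimes a\otimes b)-\mu_3(a\otimes x_1\otimes b)+\mu_3(a\otimes b\otimes x_1)=(\partial_2a)(\partial_3b)\,\varepsilon .
\]
Thus $c\in\fg$, and its class in $\HH^1_+(A,A)$ is zero. The isotopy $F=e^c$ has $F_2=c$.

Suppose that $F\approx\Id$. Then there is a natural transformation $\eta\colon\Id\to F$, that is, an element $\eta\in C^{-1}$ with
\[
\mu\circ(F\otimes\eta\otimes1)\circ\Delta^{(3)}+\eta\circ\widehat\mu=0,
\]
such that $u=\eta_0$ is a unit of $R$. So $u$ is a scalar, and $\mu_3$ vanishes on every word containing $u$. On $a\otimes b\in R\otimes R$, the equation becomes
\[
u\,(\partial_2a)(\partial_3b)\,\varepsilon=\eta_1(ab)-a\,\eta_1(b)-\eta_1(a)\,b .
\]
The right hand side is symmetric in $a$ and $b$. The left hand side equals $u\varepsilon$ at $(x_2,x_3)$ and $0$ at $(x_3,x_2)$, a contradiction. Hence $e^c$ is non-trivial in $\DPic(A)$.
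\end{exa}

\begin{rem}
For $c=dh$, the proof of \cite[Theorem 6.12]{Opper} builds a homotopy of Maurer--Cartan elements from $h$, and \cite[Corollary 6.14]{Opper} converts it into a gauge equivalence. The conversion requires a gauge parameter of positive weight, whereas $h$ may have a constant term. In the example, the gauge transformation would have to begin with the power series $e^{x_1}$, which does not belong to $R$.
\end{rem}

\subsection{Categories with algebraic centre}\label{SectionAlgebraic}

An operator is \textbf{locally finite} if every vector lies in a finite-dimensional invariant subspace. We use the Jordan decomposition over the perfect field $\Bbbk$, see \cite[\S4]{Borel}. A locally finite operator $D$ has a locally nilpotent part $D_n$, and an invertible locally finite operator $\Phi$ has a locally unipotent part $\Phi_u$. A linear map which intertwines two such operators also intertwines these parts, and
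\[
(D\otimes1+1\otimes D)_n=D_n\otimes1+1\otimes D_n,\qquad(\Phi\otimes\Phi)_u=\Phi_u\otimes\Phi_u .
\]

\begin{prp}\label{PropositionAlgebraic}
Suppose that $\sfZ$ is algebraic and let $c\in\fg$. Then $e^c\approx\Id$ if and only if $c\in dC^{-1}$.
\end{prp}

\begin{proof}
Split each complex $V(X,Y)$ into its cohomology and an acyclic complement. By Lemma \ref{LemmaExtensions}(1), we may change any extension so that $\xi_1$ is multiplication by the symbol on the first summand and the identity on the second. Since $\sfZ$ is algebraic, $\xi_1$ is then locally finite. Consider the coderivation or functor defined by the extension as an operator on $T(\bD)$. On the associated graded space of the length filtration, it acts by $1\otimes\xi_1\otimes1$ on mixed words and by $0$ or $1$ on the others. By induction on the length, every element is annihilated by a non-zero polynomial in this operator. So the operator is locally finite.

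Let $c\in dC^{-1}$. By Lemma \ref{LemmaExtensions}(2), $c$ has an extension, and we may assume that its coderivation $D$ is locally finite. Apply the intertwining property to $\Delta$, to $\widehat\mu$ and to the two inclusions $T\to T(\bD)$. It shows that $D_n$ is a coderivation which commutes with $\widehat\mu$ and restricts to $\widehat c$ and $0$. By Lemma \ref{LemmaExp}, $e^{D_n}$ is an extension of $e^c$, and its linear part is bijective. So $e^c\approx\Id$ by Proposition \ref{PropositionYoneda}(3).

Conversely, let $e^c\approx\Id$. By Proposition \ref{PropositionYoneda}(2), $e^c$ has an extension $\Phi$ whose symbol is a unit. After the above change, $\Phi$ is invertible and locally finite. By the intertwining property, $\Phi_u$ is again an extension of $e^c$. By Lemma \ref{LemmaExp}, $\log\Phi_u$ is an extension of $c$, so $c\in dC^{-1}$ by Lemma \ref{LemmaExtensions}(2).
\end{proof}

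\begin{proof}[Proof of Theorem \ref{TheoremB}]
The first assertion is Lemma \ref{LemmaComparison}. If $\Pi^0$ is surjective, the two domains agree and (1) is Theorem \ref{TheoremA}. If $\sfZ$ is algebraic, then the homomorphism $(\fg,\BCH)\to\DPic(\bA)$ has kernel $\fg\cap dC^{-1}$ by Proposition \ref{PropositionAlgebraic}, and (1) follows with Lemma \ref{LemmaBCH}. Under the assumptions of (2), $\exp_{\bA}$ is injective by Theorem \ref{TheoremA} while the projection to $\HH^1_+(\bA,\bA)$ is not, so $\exp_{\bA}$ cannot descend. The algebra of Example \ref{ExampleCounter} satisfies these assumptions: all its central units lie in the image of $\Pi^0$, and $\Pi^0$ is not surjective by (1).
\end{proof}

\end{document}
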